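\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{mathrsfs}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\def\xX{\mathscr{X}}
\def\xO{\mathscr{O}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cG{{\mathcal G}}
\def\cN{{\mathcal N}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\e{{\rm e}}
\def\vep{\varepsilon}
\def\Sing{\operatorname{Sing}}
\def\dist{\operatorname{dist}}

\title{Connections between singularities and partially hyperbolic chain recurrence classes of generic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

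\maketitle

\begin{abstract}
Let $C(\sigma)$ be a non-trivial chain recurrence class of a singularity of a $C^1$ generic vector field. Assume that its singularities are Lorenz-like and that it has a partially hyperbolic splitting $E^s\oplus F$ with $\dim F=2$. Gan, Xi, Yang and Zheng proved that $C(\sigma)$ is a homoclinic class.

We give a short proof of this theorem, which also shows that $C(\sigma)$ is singular hyperbolic. The proof combines the classical $C^1$ perturbation lemmas with elementary arguments on the growth of arcs. It uses no central models, no cross-section system for the class, and no entropy theory.
\end{abstract}

\section{Introduction}

Let $\xX^1(M)$ be the space of $C^1$ vector fields on a closed Riemannian manifold $M$ of dimension $d$. For a generic element of $\xX^1(M)$, a chain recurrence class is a homoclinic class as soon as it contains a periodic orbit \cite{BC}. For the class $C(\sigma)$ of a singularity $\sigma$, the difficulty is to find such an orbit. Periodic orbits accumulate on a non-trivial class, but a priori all of them could lie outside it.

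In dimension three, Gan-Yang \cite{GY} solved this problem for partially hyperbolic classes, as part of their proof of the weak Palis conjecture. Gan-Xi-Yang-Zheng \cite{GXYZ} extended that result to every dimension. See \cite{GYZ} for Lyapunov stable classes away from homoclinic tangencies. The purpose of this paper is to give a simpler proof of the theorem in \cite{GXYZ}.

\subsection{Statement of the result}

We write $\phi_t$ for the flow of the vector field under discussion, and $\Phi_t=D\phi_t$. An invariant splitting $E^s\oplus F$ of $TM$ over a compact invariant set is {\em partially hyperbolic} if $E^s$ is uniformly contracted by $\Phi_t$ and is dominated by $F$. In this paper $F$ is always two-dimensional. The set is then {\em singular hyperbolic} if $|\det\Phi_t|_F|\geq\kappa\e^{\lambda t}$ for some $\kappa,\lambda>0$ and all $t\geq0$. A chain recurrence class is {\em non-trivial} if it is not a single critical element (singularity or periodic orbit).

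\begin{theorem}\label{thm.main}
There is a residual set $\cG\subset\xX^1(M)$ with the following property. Let $X\in\cG$, and let $\sigma$ be a singularity whose chain recurrence class $C(\sigma)$ is non-trivial. Assume that
\begin{itemize}
  \item each singularity of $C(\sigma)$ is Lorenz-like;
  \item $C(\sigma)$ has a partially hyperbolic splitting $E^s\oplus F$ with $\dim F=2$.
\end{itemize}
Then $C(\sigma)$ is a homoclinic class. Moreover, it is singular hyperbolic.
\end{theorem}

The first hypothesis has the same meaning as in \cite{GXYZ}.

\begin{definition}
A hyperbolic singularity $\rho$ with Lyapunov exponents $\lambda_1\leq\cdots\leq\lambda_s<0<\lambda_{s+1}\leq\cdots\leq\lambda_d$ is {\em Lorenz-like} if $s>1$, $\lambda_{s-1}<\lambda_s$, $\lambda_s+\lambda_{s+1}>0$, and the strong stable manifold associated to $\lambda_1,\ldots,\lambda_{s-1}$ meets $C(\rho)$ only at $\rho$.
\end{definition}

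\begin{remark}
The first conclusion of Theorem \ref{thm.main} is \cite[Theorem 1.5]{GXYZ}. The second is announced there in a footnote, without proof. For $d=3$ it is due to \cite{BGY,GY}.
\end{remark}

\subsection{The method and earlier work}

Following \cite{GY}, we first perturb $X$ so as to have as many connections between singularities as possible. Here heteroclinic connections are counted together with homoclinic ones. Let $\Gamma$ be the union of the singularities and the connections. Following \cite{GXYZ}, we then take a generic vector field among those which are unchanged on $\Gamma$.

From this point on, the proof in \cite{GXYZ} has three main ingredients:
\begin{enumerate}
  \item a dichotomy for nonsingular sets \cite[Theorem 1.6]{GXYZ}, which extends a result of J.~Yang \cite{Ya} and is proved with Crovisier's central models \cite{Cr};
  \item the cross-section systems and adapted returns of \cite[Section 6]{GY};
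  \item the theorem of Pacifico-Yang-Yang \cite{PYY} on singular hyperbolic classes.
\end{enumerate}
We replace them by Propositions \ref{prop.nonsingular}, \ref{prop.connections} and \ref{prop.expanding}, respectively, each of which has a short direct proof.

All three produce the same object. Let $K$ be the set of points chain attainable from the singularities of the class, or from their continuations. We call a point of $K$ {\em crossed} if a connected piece of $K$ passes from one side of its stable hypersurface to the other. Periodic orbits near a crossed point belong to $K$. Since $K$ will contain no sink, sinks cannot accumulate on crossed points.

The main observation is that $\Gamma$ behaves like a saddle: an orbit of $K$ that emanates from $\Gamma$ either is an unstable separatrix or contains a crossed point. If $F$ did not expand area, sinks would accumulate on a recurrent orbit. By the observation and the maximality of $\Gamma$, they would then accumulate on a nonsingular compact invariant set. But every such set contains a crossed point.

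Some further ideas are borrowed. Lemma \ref{lem.relative} contains the few relative generic properties that we need, and it is proved by the cut-off and Baire arguments of \cite[Section 2]{GXYZ}. Lemma \ref{lem.return} is a form of the persistence of Lyapunov stability found in \cite{GY}. Bonatti-Gan-Yang \cite{BGY} obtained sinks from the failure of area expansion, and excluded them by means of the unstable manifold of a periodic orbit in the class. Crossed points are our substitute for that periodic orbit. Proposition \ref{prop.expanding} is the classical growth argument for Lorenz attractors; compare \cite{GW,MP,CY2}.

Section \ref{sect.generic} collects the perturbation lemmas and generic properties. Section \ref{sect.ph}, which involves no perturbation, contains the three propositions. Theorem \ref{thm.main} is proved in Section \ref{sect.proof}.

\section{Generic properties of vector fields}\label{sect.generic}

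This section fixes the residual sets used in the proof. A {\em sink} always means a hyperbolic attracting periodic orbit. We fix a countable basis $\xO$ of open sets of $M$ which is closed under finite unions.

\subsection{Chains and trapping regions}

An {\em $\vep$-chain} is a sequence $x_0,\ldots,x_n$, $n\geq1$, with $\dist(\phi_{t_i}(x_i),x_{i+1})<\vep$ for some times $t_i\geq1$. A point $y$ is {\em attainable} from $x$ if $\vep$-chains from $x$ to $y$ exist for all $\vep>0$. We recall some elementary facts from Conley's theory \cite{Co}.

An open set $T$ is a {\em trapping region} if $\phi_t(\overline T)\subset T$ for all $t\geq1$. All these images lie in the compact set $\phi_{[1,2]}(\overline T)$. Hence $T$ remains trapping for nearby vector fields, and $T$ contains every point attainable from one of its points. Any open set between $\phi_{[1,2]}(\overline T)$ and $T$ is also trapping.

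For a compact set $A$, the endpoints of the $\vep$-chains starting in $A$ form a trapping region. As $\vep\to0$, the closures of these regions decrease to the set of points attainable from $A$. For an open set $U$, let
\[K_U(Y)=\{y\in M: y\ \text{is attainable for $Y$ from a point of}\ \Sing(Y)\cap\overline U\}.\]
The set $K=K_U(Y)$ is compact and invariant, and it has arbitrarily small trapping neighborhoods, which can be taken in $\xO$. So it varies upper semi-continuously with $Y$, and it is Lyapunov stable:
\begin{equation}\label{eq.stable}
  \dist(x_n,K)\to0,\quad t_n\geq0\quad\Longrightarrow\quad\dist(\phi_{t_n}(x_n),K)\to0.
\end{equation}
In particular, $K$ contains the unstable manifolds of its hyperbolic critical elements.

\subsection{Perturbation lemmas}

The following four results are classical. In each of them $Y\in\xX^1(M)$. The first and the third are stated as in \cite[Section 2]{WY}.

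\begin{lemma}[Connecting lemma \cite{Ha,WX}]\label{lem.hayashi}
Let $z$ be neither singular nor periodic, and let $\cV$ be a neighborhood of $Y$. There are $L,a>1$ such that the following holds for all small $\delta>0$. Let $\Delta$ be the $\delta$-neighborhood of $\phi_{[0,L]}(z)$, and let $p,q\notin\Delta$. If the forward orbit of $p$ and the backward orbit of $q$ both meet $B(z,\delta/a)$, then $q$ is on the forward orbit of $p$ for some $Z\in\cV$ equal to $Y$ outside $\Delta$.
\end{lemma}

\begin{lemma}[Connecting lemma for chains \cite{BC}; see \cite{GY} for flows]\label{lem.bc}
Assume that the critical elements of $Y$ are hyperbolic and that $y$ is attainable from $x$. Given neighborhoods $O$ of $x$ and $O'$ of $y$, there are vector fields arbitrarily close to $Y$ with an orbit segment from $O$ to $O'$.
\end{lemma}

\begin{lemma}[Ergodic closing lemma \cite{Ma,We}]\label{lem.ergodic}
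Let $\mu$ be an invariant probability measure with $\mu(\Sing(Y))=0$. Then $\mu$-almost every $x$ has the following property. For every neighborhood $\cV$ of $Y$ there is $L>0$ such that, for every $\delta>0$, some $Z\in\cV$ has a periodic point $p$, of period $\tau$, with
\begin{itemize}
  \item $\dist(\phi^Y_t(x),\phi^Z_t(p))<\delta$ for $0\leq t\leq\tau$;
  \item $Z=Y$ outside the $\delta$-neighborhood of $\phi^Y_{[-L,0]}(x)$.
\end{itemize}
\end{lemma}

\begin{lemma}[A case of Franks' lemma; see \cite{BGV}]\label{lem.franks}
Let $Z_n\to Y$, and let $\gamma_n$ be a periodic orbit of $Z_n$ of period $\tau_n$ whose multipliers have modulus at most $\e^{\vep_n\tau_n}$, where $\vep_n\to0$. Then there are $Z'_n\to Y$ such that $\gamma_n$ is a sink of $Z_n'$, and $Z'_n=Z_n$ outside any prescribed neighborhood of $\gamma_n$.
\end{lemma}

\subsection{The residual subset of $\xX^1(M)$}

For $U\in\xO$ we define two subsets of $\xX^1(M)$:
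\begin{itemize}
  \item $Y\in\cA_U$ if the unstable manifold of some hyperbolic singularity in $U$ meets a trapping region whose closure contains no singularity;
  \item $Y\in\cB_U$ if $K_U(Y)$ is singular hyperbolic.
\end{itemize}
The set $\cA_U$ is clearly open. So is $\cB_U$, because $K_U$ is upper semi-continuous and singular hyperbolicity passes to nearby invariant sets of nearby vector fields. The boundary of an open set is closed and nowhere dense. Thus there is a residual set $\cG$ whose elements $X$ satisfy:
\begin{enumerate}[(G1)]
  \item The critical elements of $X$ are hyperbolic (Kupka-Smale, see \cite{PdM}).
  \item Every regular chain recurrent point is a limit of periodic points, and the chain recurrence class of a periodic orbit is its homoclinic class \cite{BC}.
  \item If a non-trivial chain recurrence class contains a singularity with one-dimensional unstable manifold, then it contains every point attainable from it (\cite{MP,BC}; see also \cite[Theorem 8.2]{CY1}).
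  \item For every $U\in\xO$, $X$ lies neither on the boundary of $\cA_U$ nor on that of $\cB_U$.
\end{enumerate}

\subsection{Vector fields prescribed on a compact set}

Let $\cV$ be an open set of vector fields whose singularities are all hyperbolic. Let $\Gamma$ be a compact invariant set of some $Y_0\in\cV$, containing no periodic orbit. Then
\[\cV_\Gamma=\{Y\in\cV: Y|_\Gamma=Y_0|_\Gamma\}\]
is a nonempty Baire space.

\begin{lemma}\label{lem.relative}
A generic $Y\in\cV_\Gamma$ has the following properties.
\begin{enumerate}[(a)]
  \item Its critical elements are hyperbolic.
  \item If a point of $\Gamma$ is attainable from $x$, there are $x_n\to x$ and $t_n\geq0$ with $\dist(\phi_{t_n}(x_n),\Gamma)\to0$. If $x$ is attainable from a point of $\Gamma$, the same holds with $t_n\leq0$.
  \item If $Z_n\to Y$ in $\cV_\Gamma$ and $p_n\to x$, with $p_n$ on a sink of $Z_n$, then $x$ is in the closure of the union of the sinks of $Y$.
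\end{enumerate}
\end{lemma}

\begin{proof}
Given an open set $V\supset\Gamma$, fix a smooth function $\chi$ which vanishes on $\Gamma$ and equals $1$ outside a compact set $V'\subset V$. If $Y\in\cV_\Gamma$ and $Z\to Y$ in $\xX^1(M)$, then $\hat Z=Y+\chi\cdot(Z-Y)$ tends to $Y$ in $\cV_\Gamma$, and $\hat Z=Z$ outside $V'$.

For $n\geq1$, consider the condition that all periodic orbits with period at most $n$ and distance at least $1/n$ from $\Gamma$ are hyperbolic. It is open, since orbits of bounded period cannot accumulate on a hyperbolic singularity. It is dense in $\cV_\Gamma$, since $\hat Z$ satisfies it when $Z$ is Kupka-Smale and $V$ is the $1/n$-neighborhood of $\Gamma$. This gives (a).

For $O,O'\in\xO$, the conditions ``some orbit segment goes from $O$ to $O'$'' and ``some sink meets $O$'' define countably many open subsets of $\cV_\Gamma$. Take $Y$ satisfying (a) and lying on none of their boundaries. Then (c) holds.

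Suppose that a point of $\Gamma$ is attainable from $x$, and take $O\ni x$ and $V\supset\Gamma$ in $\xO$. Lemma \ref{lem.bc} gives $Z$ arbitrarily close to $Y$ with an orbit segment from $O$ to $V$. Stop this segment at its first visit to $V'$, if there is one. The result is an orbit segment of $\hat Z$ from $O$ to $V$. Hence $Y$ has such a segment too, which proves the first half of (b). For the second half, take a segment from $V$ to $O$ and keep the part after its last visit to $V'$.
\end{proof}

\section{Partially hyperbolic attracting sets}\label{sect.ph}

Throughout this section, $U$ is a trapping region of $Y\in\xX^1(M)$, $\Lambda$ is the maximal invariant set in $\overline U$, and $K=K_U(Y)\subset\Lambda$. We assume:
\begin{enumerate}
  \item[(H)] $\Lambda$ has a partially hyperbolic splitting $E^s\oplus F$ with $\dim F=2$. At each singularity $\rho\in\Lambda$, the eigenvalues of $DY(\rho)|_{F(\rho)}$ satisfy $\lambda^-<0<\lambda^+$ and $\lambda^-+\lambda^+>0$.
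\end{enumerate}

\subsection{Preliminaries on plaques and crossed points}\label{sect.plaques}

On any partially hyperbolic set one has $Y(x)\in F(x)$. Indeed, the $E^s$-component of $Y$ is a bounded invariant section of a uniformly contracted bundle, so it vanishes. Thus at a regular point $x\in\Lambda$,
\[H(x)=E^s(x)\oplus\langle Y(x)\rangle\]
is a hyperplane, and $H(x)\cap F(x)=\langle Y(x)\rangle$.

By (H), each singularity $\rho\in\Lambda$ is hyperbolic, and $W^u(\rho)\setminus\{\rho\}$ consists of two orbits, called the {\em separatrices} of $\rho$. The manifold $W^s(\rho)$ is a hypersurface, tangent to $H$ at its regular points in $\Lambda$. A separatrix which converges to a singularity in positive time is called a {\em connection}. Let $\Gamma\subset K$ be the union of the singularities in $\Lambda$ and of all their connections. It is compact and invariant.

Since $\Lambda$ is an attracting set, every point $x$ near $\Lambda$ has a local strong stable manifold $W^{ss}_\vep(x)$. These $C^1$ discs depend continuously on $x$, are tangent to a continuous extension of $E^s$, and are uniformly exponentially contracted; see \cite{HPS} and \cite[Section 4]{AM}.

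Let $w\in\Lambda$ be regular. Take a chart centered at $w$ in which $H(w)$ is horizontal, a small $\vep\in(0,1)$, and a much smaller cube $B$ centered at $w$. We call $B$ a {\em box} at $w$. For $x$ close enough to $w$, the {\em plaque}
\[D(x)=B\cap\phi_{(-\vep,\vep)}(W^{ss}_\vep(x))\]
is a graph over the horizontal face of $B$, and it depends continuously on $x$. There are $C,\nu>0$ such that each $p\in D(x)$ satisfies, for some $a\in(-1,1)$,
\begin{equation}\label{eq.plaque}
  \dist(\phi_{t+a}(p),\phi_t(x))\leq C\e^{-\nu t},\qquad t\geq0.
\end{equation}

\begin{definition}
A set $J$ {\em crosses at} a regular point $x\in\Lambda$ if, for some box $B$ in which $D(x)$ is defined, a connected subset of $J\cap B$ has points strictly above and strictly below $D(x)$. A point $x\in K$ is {\em crossed} if $K$ crosses at $x$.
\end{definition}

For example, an arc crosses at an interior point $x$ if its secants near $x$ make angles with $H(x)$ that are bounded away from zero. By continuity of the plaques,
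\begin{equation}\label{eq.cross}
  \text{if $J$ crosses at $x$, then $J\cap D(x')\neq\emptyset$ for all $x'$ close to $x$.}
\end{equation}

\begin{lemma}\label{lem.crossed}
Every periodic orbit that passes close enough to a crossed point is contained in $K$.
\end{lemma}

\begin{proof}
By \eqref{eq.cross} and \eqref{eq.plaque}, such an orbit is the $\omega$-limit set of a point of $K$.
\end{proof}

\subsection{Nonsingular invariant sets}

We will use the following condition, which implies that $K$ contains no sink:
\begin{enumerate}
  \item[(R)] For every $x\in K$ there are $x_n\to x$ and $t_n\geq0$ with $\dist(\phi_{t_n}(x_n),\Gamma)\to0$.
\end{enumerate}

\begin{proposition}\label{prop.nonsingular}
Assume that {\rm(R)} holds and that the periodic orbits in $K$ are hyperbolic. Then every nonempty compact invariant set $A\subset K$ without singularities contains a crossed point.
\end{proposition}

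\begin{proof}
Note that $A\cap\Gamma=\emptyset$. For $y\in A$, split the normal space $\cN_y=Y(y)^\perp$ as $\cN^s_y\oplus\cN^c_y$, where $\cN^s_y=H(y)\cap\cN_y$ and $\cN^c_y=F(y)\cap\cN_y$. By the exponential map we regard a small ball of $\cN_y$ as a cross-section at $y$.

Consider the holonomy maps from $\cN_y$ to $\cN_{\phi_\tau(y)}$, for a fixed $\tau>0$. As $A$ is compact and nonsingular, they are defined on balls of uniform size and have equicontinuous derivatives. Their derivatives at the origin preserve the splitting. On $\cN^s$ the norm is at most a constant times $\|\Phi_\tau|_{E^s}\|$, and on the line $\cN^c$ it is at least the conorm of $\Phi_\tau|_F$. We take $\tau$ so large that the first norm is less than half of the second.

Let $\delta>0$. A {\em central arc} at $y$ is the graph of a $1$-Lipschitz map $g:I_0\to\cN^s_y$ with $g(0)=0$, where $I_0\subset[-\delta,\delta]\subset\cN^c_y$ is a non-trivial compact interval containing $0$. The arc is {\em full} if $I_0$ is $[0,\delta]$ or $[-\delta,0]$. For small $\delta$ the following hold:
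\begin{itemize}
  \item the holonomy image of a central arc is a $1$-Lipschitz graph through the origin, so it is a central arc or contains a full one;
  \item a central arc crosses at each of its interior points that belong to $\Lambda$;
  \item the orbit segments joining central arcs to their images stay uniformly away from $\Gamma$.
\end{itemize}

\begin{claim}\label{cl.grow}
If a central arc $I$ has an interior point $x\in K$, then some forward iterate of $I$ contains a full arc.
\end{claim}

Otherwise all the iterates are central arcs, and $\phi_{[0,\infty)}(I)$ is at positive distance from $\Gamma$. Take $x_n$ and $t_n$ from (R). Since $x\notin\Gamma$, we have $t_n\to\infty$. By \eqref{eq.cross}, $D(x_n)$ meets $I$ for large $n$. By \eqref{eq.plaque}, the distance from $\phi_{t_n}(x_n)$ to $\phi_{[0,\infty)}(I)$ then tends to zero. This contradiction proves the claim.

\medskip
We use the claim twice. First fix $y\in A$, and apply it to segments of $\cN^c_y$ centered at $y$ whose lengths tend to zero. A subsequence of the resulting full arcs converges to a full arc $J$ at some $y'\in A$. By \eqref{eq.stable}, $J\subset K$.

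Next apply the claim to subarcs of $J$ which shrink to $y'$. Since $K$ is invariant, we get full arcs $J_i\subset K$ at points $y_i=\phi_{\theta_i}(y')$, with $\theta_i\to\infty$. We may assume that they converge to a full arc $J_\infty$ at some $w\in A$.

Take a box at $w$. A short initial subarc of $J_\infty$ lies in the interior of the box and ends off $D(w)$, say above it. Fix large $i,j$ with $|\theta_i-\theta_j|>2$. The corresponding subarcs of $J_i$ and $J_j$ lie in the box and end above both $D(y_i)$ and $D(y_j)$.

Suppose that these two plaques are disjoint, say with $D(y_i)$ below $D(y_j)$. Then the subarc of $J_i$ starts below $D(y_j)$ and ends above it. So $y_j$ is crossed.

Suppose that they meet. By \eqref{eq.plaque} there is $\theta>0$ such that $\dist(\phi_{t+\theta}(y'),\phi_t(y'))$ decays exponentially. Hence $(\phi_{n\theta}(y'))_n$ is a Cauchy sequence, and its limit is a periodic point $p\in A$. Its orbit is hyperbolic and is not a sink. So its unstable manifold is a surface tangent to $F$ and contained in $K$, and $p$ is crossed.
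\end{proof}

\subsection{Dynamics near the connections}

\begin{proposition}\label{prop.connections}
Every sufficiently small compact neighborhood $V$ of $\Gamma$ has the following properties.
\begin{enumerate}[(1)]
  \item A forward orbit contained in $V$ converges to a singularity.
  \item A backward orbit contained in $V\cap K$ converges to a singularity or contains a crossed point.
\end{enumerate}
\end{proposition}

\begin{proof}
For each connection $c$, choose $p_c\in c$ and a small compact cross-section $\Sigma_c$ through $p_c$. We take these sections pairwise disjoint, with $\Sigma_c\cap\Gamma=\{p_c\}$. Let $\rho$ be the singularity at which $c$ ends. Choose $C^1$ coordinates $(s,h)\in\mathbb R^{d-2}\times\mathbb R$ on $\Sigma_c$, centered at $p_c$, such that $\{h=0\}$ is the trace of the sheet of $W^s(\rho)$ through $p_c$, and the $h$-axis is tangent to $F(p_c)$.

For small $r>0$, let $Q_c=\{|s|\leq r,\ |h|\leq r\}$ and $Q=\bigcup_cQ_c$. The {\em halves} of $Q_c$ are its parts $\{h>0\}$ and $\{h<0\}$. The orbits from a given half follow $c$, pass near $\rho$, and leave along one and the same separatrix of $\rho$. If this separatrix is a connection $c'$, they define a $C^1$ transition map $P$ from the half to $\Sigma_{c'}$, and $P(q)\to p_{c'}$ as $h(q)\to0$.

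\begin{claim}\label{cl.cone}
For $r$ small, if $v\neq0$ is tangent to $\Sigma_c$ at a point $q$ of the domain of $P$ and $|v_s|\leq|v_h|$, then $v'=DP(q)v$ satisfies $|v'_s|\leq|v'_h|$ and $|v'_h|\geq2|v_h|$.
\end{claim}

Let $r\to0$. The orbit segments from $q$ to $P(q)$ lie in smaller and smaller neighborhoods of $\Gamma$. Their durations tend to infinity, while the time they spend outside any fixed neighborhood of $\rho$ stays bounded. The planes $\Pi=\langle Y(q),v\rangle$ are uniformly transverse to $E^s$. Extend $F$ continuously near $\Gamma$. By domination, for any $\eta>0$ and all small $r$, the planes $\Phi_t(\Pi)$ are $\eta$-close to $F$ along the segment, after a time depending only on $\eta$. On planes close to $F(\rho)$, area grows at a rate close to $\lambda^-+\lambda^+>0$. So the total area expansion of $\Pi$ tends to infinity, and its final position tends to $F(p_{c'})$.

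Now the tangent flow sends $Y(q)\wedge v$ to $Y(P(q))\wedge v'$, and $Y$ is nonzero and transverse on both sections. Hence $|v'|/|v|\to\infty$ and the direction of $v'$ tends to the $h$-axis, uniformly in $q$ and $v$. This proves the claim.

\medskip
Fix such an $r$, small enough also that the cone $\{|v_s|\leq|v_h|\}$ is transverse to $H$ on $Q\cap\Lambda$. Integrating Claim \ref{cl.cone} along the segments $\{s=\mathrm{const}\}$, starting from $h=0$, gives
\begin{equation}\label{eq.double}
  |s(P(q))|\leq|h(P(q))|,\qquad |h(P(q))|\geq2|h(q)|.
\end{equation}

Let $V\subset U$ be a small compact neighborhood of $\Gamma$. Then $V\cap\Sigma_c$ lies in the interior of $Q_c$, very close to $p_c$. Every point of $V$ outside fixed small balls around the singularities reaches $Q$ in bounded positive or negative time. Hence a half-orbit in $V$ which does not converge to a singularity meets $Q$ infinitely often. Moreover, any two consecutive intersections $q,q'$, in the order of time, satisfy $q'=P(q)$. Indeed, if $h(q)=0$, the orbit never returns to $Q$. If $q$ lies in a half whose separatrix is not a connection, the orbit leaves $V$ before it returns to $Q$.

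By \eqref{eq.double}, a forward orbit in $V$ cannot meet $Q$ infinitely often. This proves (1).

For (2), let $q_0,q_{-1},q_{-2},\ldots$ be the successive intersections with $Q$ of a backward orbit in $V\cap K$, so that $P(q_{-n-1})=q_{-n}$. Call {\em spanning} a curve in $Q$ of the form $s=g(h)$, where $g$ is $C^1$, $|g'|\leq1$, and $h$ ranges over $(0,r]$ or $[-r,0)$. By Claim \ref{cl.cone} and \eqref{eq.double}, if a spanning curve lies in the domain of $P$, then the part of its image in $\{|h|\leq r\}$ is again spanning.

Start with the spanning segment $\{s=\mathrm{const}\}$ through $q_{-n}$, and apply this operation $n$ times. We get a spanning curve $G_n$ through $q_0$. By \eqref{eq.double}, each point of $G_n$ equals $P^{n-1}(q)$ for some $q$ with $|s(q)|\leq|h(q)|\leq2^{1-n}r$. These points $q$ tend to $\Gamma\subset K$ as $n\to\infty$. By \eqref{eq.stable}, a subsequence of $G_n$ converges to a $1$-Lipschitz graph contained in $K$. Since $0<|h(q_0)|<r$, the point $q_0$ is interior to this graph. So $q_0$ is crossed.
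\end{proof}

\begin{remark}\label{rmk.exit}
Suppose that $\omega(x)$ meets $\Gamma$ and that $\phi_t(x)\notin V$ for arbitrarily large $t$. Then the forward orbit of $x$ makes arbitrarily long finite visits to $V$. Limits of the entry points and of the exit points of these visits give $z^+,z^-\in\omega(x)\cap\partial V$ such that the forward orbit of $z^+$ and the backward orbit of $z^-$ lie in $V$. In particular, $z^\pm\notin\Gamma$.
\end{remark}

\subsection{The singular hyperbolic case}

\begin{proposition}\label{prop.expanding}
If $\Lambda$ is singular hyperbolic and some point of $K$ is a limit of periodic points, then $K$ contains a crossed point.
\end{proposition}

\begin{proof}
Let $M_0$ be the complement in $M$ of small open balls around the singularities of $\Lambda$. Its interior meets every separatrix. It is also visited at arbitrarily large times by every orbit in $\Lambda$ that does not converge to a singularity. A compact $C^1$ immersed curve $\ell$ in $M_0\cap\Lambda$ is called {\em admissible} if it is tangent to $F$ and makes an angle at least $\pi/4$ with $\langle Y\rangle$. Its {\em width} is $\int|\ell'\wedge Y|$.

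Sliding $\ell$ along the flow by a $C^1$ time function $t(\cdot)$ multiplies the integrand pointwise by $|\det\Phi_{t(\cdot)}|_F|$. Fix $t_0$ such that this factor is at least $6$ for times larger than $t_0$. Suppose that the new curve lies in a small cross-section which is contained in $M_0$ and is normal to $Y$ at its center. Then it is admissible, because $F$ is invariant and contains $Y$.

We claim that each $x\in M_0\cap\Lambda$ has a neighborhood $O_x$ such that, for every admissible $\ell\subset O_x$, the forward orbit of $\ell$ contains an admissible curve of at least twice the width.
\begin{itemize}
  \item If the orbit of $x$ does not converge to a singularity, the flow carries a neighborhood of $x$ into a cross-section as above, in times larger than $t_0$. The claim follows.
  \item If $x\in W^s(\rho)$, the sheet of $W^s(\rho)$ through $x$ cuts a small $O_x$ into two parts. The flow carries each part, in times larger than $t_0$, into a cross-section as above centered on a separatrix of $\rho$. The sheet is tangent to $H(x)$, so for small $O_x$ an admissible curve in $O_x$ meets it at most once. We keep a compact subcurve which avoids the sheet and has at least one third of the width.
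\end{itemize}

Let $\delta$ be a Lebesgue number of the cover $\{O_x\}$ of $M_0\cap\Lambda$. The doubling can be repeated as long as the curve has length less than $\delta$, and such curves have bounded width. So the forward orbit of any admissible curve contains an admissible curve of length $\delta$.

Let $\gamma_n$ be periodic orbits with points converging to a point of $K$. By \eqref{eq.stable}, $\gamma_n$ and $W^u(\gamma_n)$ lie in any given neighborhood of $K$ for large $n$, and hence in $\Lambda$. By area expansion, $W^u(\gamma_n)$ is an invariant surface tangent to $F$. It therefore contains an admissible curve $\ell_n$ of length $\delta$. Parametrized by arclength, a subsequence of $\ell_n$ converges to a curve in $K\cap M_0$, with midpoint $x$. In a small box at $x$, the height varies monotonically along admissible curves, at a speed bounded away from zero. The same then holds for the limit curve near its midpoint, so $x$ is crossed.
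\end{proof}

\section{Chain recurrence classes of singularities}\label{sect.proof}

We now prove Theorem \ref{thm.main}. Let $X\in\cG$, and let $C(\sigma)$ satisfy its hypotheses.

\subsection{Maximizing the number of connections}

Let $\rho$ be a singularity in $C(\sigma)$. Since the class is non-trivial, it contains a regular orbit of $W^s(\rho)$ and a regular orbit of $W^u(\rho)$. These orbits are tangent to $F$ (Section \ref{sect.plaques}). So $F(\rho)$ contains a stable direction and an unstable direction. By domination, the exponents on $F(\rho)$ are $\lambda_s$ and $\lambda_{s+1}$, and their sum is positive. In particular $\dim W^u(\rho)=1$, and by (G3) the class has arbitrarily small trapping neighborhoods.

Choose a small trapping neighborhood $U\in\xO$ of $C(\sigma)$, with no singularities in $\overline U$ other than those of the class. Then $K_U(X)=C(\sigma)$. A trapping region that meets $C(\sigma)$ contains $\sigma$, so $X\notin\cA_U$. By (G1), (G4) and the persistence of partial hyperbolicity, $X$ has an open neighborhood $\cU$ with
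\begin{equation}\label{eq.notrap}
  \cU\cap\cA_U=\emptyset
\end{equation}
and such that, for all $Y\in\cU$:
\begin{itemize}
  \item the singularities of $Y$ are hyperbolic, and the number $k$ of those in $\overline U$ is constant;
  \item $U$ is trapping and (H) holds, with a splitting that is continuous in the point and in $Y$.
\end{itemize}

Let $\cV\subset\cU$ be an arbitrary open neighborhood of $X$. A vector field in $\cV$ has at most $2k$ connections. Choose $Y_0\in\cV$ with the largest number of them, and let $\Gamma$ be the union of its singularities in $U$ and its connections. By maximality, no element of $\cV_\Gamma$ has a connection outside $\Gamma$.

Fix $Y\in\cV_\Gamma$ as in Lemma \ref{lem.relative}, and put $K=K_U(Y)$. Section \ref{sect.ph} applies to $Y$, with this same set $\Gamma$. In the next two subsections, $\phi_t$ is the flow of $Y$.

\subsection{Two applications of the connecting lemma}

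\begin{lemma}\label{lem.separatrix}
If a separatrix $W$ of a singularity in $U$ is not a connection, then $\omega(W)$ contains no singularity.
\end{lemma}

\begin{proof}
Suppose that it contains one. By Proposition \ref{prop.connections}(1) and Remark \ref{rmk.exit}, there is $z\in\omega(W)\setminus\Gamma$ whose forward orbit converges to a singularity. The orbit of $z$ is regular, not periodic, and disjoint from $W\cup\Gamma$.

Apply Lemma \ref{lem.hayashi} at $z$, with $p\in W$ and $q=\phi_{L+1}(z)$. For small $\delta$, the tube $\Delta$ misses $\Gamma$, the backward orbit of $p$, and the forward orbit of $q$. We obtain $Z\in\cV_\Gamma$ with an additional connection through $p$, contradicting maximality.
\end{proof}

\begin{lemma}\label{lem.return}
The vector field $Y$ satisfies {\rm(R)}.
\end{lemma}

\begin{proof}
Let $x\in K$. By Lemma \ref{lem.relative}(b), it suffices to show that some singularity is attainable from $x$, since such a singularity lies in $U$ and hence in $\Gamma$. Suppose that none is. For small $\vep$, the endpoints of the $\vep$-chains from $x$ then form a trapping region $T$ with $\overline T\cap\Sing(Y)=\emptyset$.

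The region $T$ contains $\phi_1(x)$, which lies in $K$ and so is attainable from $\Gamma$. By the second half of Lemma \ref{lem.relative}(b), the closure of the invariant set $\Omega=\bigcup_{t\in\mathbb R}\phi_t(T)$ meets $\Gamma$. It therefore contains a singularity $\rho\in\Gamma$. Orbits in $\Omega$ eventually stay in $T$, so they do not converge to $\rho$. Hence $\overline\Omega$ contains a point $z$ of a separatrix of $\rho$. By \eqref{eq.notrap} this separatrix misses $T$, and thus also $\overline T$.

Apply Lemma \ref{lem.hayashi} at $z$, using a neighborhood of $Y$ in $\cU$ on which $T$ remains trapping with nonsingular closure. Let $p=\phi_{-1}(z)$. For small $\delta$, the tube $\Delta$ misses $\overline T$ and the backward orbit of $p$. Since $z\in\overline\Omega$, the backward orbit of some $q\in T$ meets $B(z,\delta/a)$. We obtain $Z\in\cU$ for which $W^u(\rho)$ meets $T$. This contradicts \eqref{eq.notrap}.
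\end{proof}

\subsection{Expansion of area}

\begin{proposition}\label{prop.area}
The set $K$ is singular hyperbolic.
\end{proposition}

\begin{proof}
Let $S$ be the intersection of $K$ with the closure of the union of the sinks of $Y$. It is compact and invariant. By (R), $K$ contains no sink. So Lemma \ref{lem.crossed} shows that $S$ contains no crossed point, and Proposition \ref{prop.nonsingular} gives:
\begin{equation}\label{eq.S}
  \text{for every $y\in S$, the set $\omega(y)$ contains a singularity.}
\end{equation}

For $Z\in\cU$, let $f_Z=\log|\det\Phi^Z_1|_{F_Z}|$, a function on the maximal invariant set of $Z$ in $\overline U$. Suppose that $K$ is not singular hyperbolic. Then $\int f_Y\,d\mu\leq0$ for some ergodic measure $\mu$ on $K$. By (H), $\mu$ gives no mass to singularities. Choose a regular recurrent point $x\in K$ which satisfies Lemma \ref{lem.ergodic} and along whose forward orbit the averages of $f_Y$ converge to $\int f_Y\,d\mu$. Then $x\notin\Gamma$. Also $x$ is not periodic, for otherwise its orbit, being hyperbolic, would be a sink in $K$.

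We first show that $x\in S$. Compact orbit segments through $x$ are disjoint from $\Gamma$. So Lemma \ref{lem.ergodic} gives $Z_n\to Y$ in $\cV_\Gamma$, with periodic orbits $\gamma_n\subset U$ of periods $\tau_n$ that follow $\phi_{[0,\tau_n]}(x)$ within distances tending to zero. As $x$ is not periodic, $\tau_n\to\infty$. By continuity of $F_Z$, the averages of $f_{Z_n}$ over $\gamma_n$ converge to $\int f_Y\,d\mu\leq0$. The average over $\gamma_n$ equals $\tau_n^{-1}\log|m_n|$, where $m_n$ is the multiplier of $\gamma_n$ on $F_{Z_n}/\langle Z_n\rangle$. The other multipliers come from $E^s$ and have modulus less than $1$. Since $\gamma_n\cap\Gamma=\emptyset$, Lemma \ref{lem.franks} turns the $\gamma_n$ into sinks of vector fields $Z_n'\to Y$ in $\cV_\Gamma$. By Lemma \ref{lem.relative}(c), $x\in S$.

Now take $V$ as in Proposition \ref{prop.connections}, with $x\notin V$. By \eqref{eq.S}, $\omega(x)$ meets $\Gamma$. As $x$ is recurrent, Remark \ref{rmk.exit} gives a point $z\in\omega(x)\setminus\Gamma$ whose backward orbit lies in $V$. This orbit lies in $S$, so it contains no crossed point. By Proposition \ref{prop.connections}(2), $z$ belongs to a separatrix. This separatrix is not a connection, because $z\notin\Gamma$. By Lemma \ref{lem.separatrix}, $\omega(z)$ contains no singularity. This contradicts \eqref{eq.S}.
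\end{proof}

\subsection{End of the proof of Theorem \ref{thm.main}}

By Proposition \ref{prop.area}, every neighborhood $\cV$ of $X$ meets $\cB_U$. By (G4), $X\in\cB_U$. That is, $C(\sigma)=K_U(X)$ is singular hyperbolic.

Replace $U$ by a smaller trapping neighborhood of $C(\sigma)$, so that the maximal invariant set of $X$ in $\overline U$ is singular hyperbolic. By (G2), every regular point of $C(\sigma)$ is a limit of periodic points. Hence Proposition \ref{prop.expanding}, applied to $X$, gives a crossed point in $C(\sigma)$. This point is also a limit of periodic points, so $C(\sigma)$ contains a periodic orbit by Lemma \ref{lem.crossed}. By (G2), $C(\sigma)$ is the homoclinic class of that orbit. \qed

\end{document}
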